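\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\subjclass{Primary 20E26, 20F65. Secondary 57M10}

\title[A short proof of subgroup conjugacy separability]
{A short proof of subgroup conjugacy separability\\ for surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is subgroup conjugacy separable (SCS) if its finite quotients distinguish
the conjugacy classes of its finitely generated subgroups. Bogopolski and Bux proved that
the fundamental group of a closed orientable surface is SCS. We deduce this directly from
Scott's subgroup separability theorem and the Gauss--Bonnet formula.
\end{abstract}

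\maketitle

\section{Introduction}

A group $G$ is said to be {\it subgroup conjugacy separable} (SCS) if it has the following property:

\medskip
Finitely generated subgroups $H_1,H_2\leqslant G$ whose images are conjugate in every finite
quotient of $G$ are conjugate in $G$.
\medskip

Virtually polycyclic groups have this property by a theorem of F.~Grunewald and D.~Segal~\cite{GS},
and free groups have it by a theorem of O.~Bogopolski and F.~Grunewald~\cite{BG}.
Our purpose is to give a short proof of the following result of O.~Bogopolski and K.-U.~Bux.

\begin{thm}\label{scs} {\rm (see~\cite{BB1})}
For every closed orientable surface $S$, the group $\pi_1(S)$ is SCS.
\end{thm}

As in~\cite{BB1}, we derive it from a one-sided version. A subgroup $H_2$ is {\it conjugate into}
a subgroup $H_1$ if $H_1$ contains a conjugate of $H_2$. A group $G$ is
{\it subgroup into conjugacy separable} (SICS) if it has the following property:

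\medskip
If $H_1,H_2\leqslant G$ are finitely generated and the image of $H_2$ is conjugate into the image
of $H_1$ in every finite quotient of $G$, then $H_2$ is conjugate into $H_1$ in $G$.

\begin{thm}\label{sics} {\rm (see~\cite{BB1})}
For every closed orientable surface $S$, the group $\pi_1(S)$ is SICS.
\end{thm}

We are aware of three earlier proofs. Each of them needs P.~Scott's theorem~\cite{Scott} on subgroup
separability, in one of its stronger forms, and substantial work beyond it.
The original proof~\cite{BB1} uses Bass--Serre theory, results on the Hurwitz realization problem,
and a long gluing construction. The shortest proof is due to S.~Chagas and P.~Zalesskii~\cite{CZ}.
It combines virtual retractions, conjugacy separability of all finite index subgroups, a result of
L.~Ribes and P.~Zalesskii on retracts~\cite{RZ}, and a result of A.~Minasyan on centralizers in
profinite completions~\cite{Min}. The third proof~\cite{BB2} combines virtual retractions and
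conjugacy separability with a theorem on elementwise conjugacy in hyperbolic groups.

The last two proofs apply to many other groups. For surfaces, however, they leave much of the
difficulty to the conjugacy separability theorem, which is close to the case of cyclic
subgroups in Theorem~\ref{scs}. (That theorem goes back to P.~Stebe~\cite{Stebe}; H.~Wilton~\cite{Wil}
gave a topological proof based on double coset separability.)

The proof below needs neither conjugacy separability, nor retractions, nor profinite groups.
Apart from textbook facts on surfaces, it uses only Scott's theorem in its basic form
(Theorem~\ref{scott}). The idea is to kill $H_1$ in a finite index subgroup.
We realize $H_1$ by a subsurface $A$ of a finite cover, include in $A$ long pieces of the funnels
around the convex core, and then replace $A$ by discs. By the Gauss--Bonnet formula, every closed
geodesic outside of $A$ remains essential. After that, residual finiteness is enough.

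Several ingredients have predecessors. The plan of enclosing a core for $H_1$ in a finite cover
without unwanted short loops comes from~\cite{BG,BB1}, and coverings obtained by capping off
boundary circles appear in~\cite[Section~6]{BB1}. Lemma~\ref{caps} is an elementary two-dimensional
analogue of the $2\pi$-theorem of Gromov and Thurston (see~\cite{BH}), and the use of fillings
to prove separability is familiar from~\cite{AGM}. Our contribution is the observation that, once
the funnels are included, a single capping proves the whole theorem.

In Section~2, we reduce Theorem~\ref{scs} to Theorem~\ref{sics}. Section~3 contains three lemmas on
hyperbolic surfaces. In Section~4, we restate Theorem~\ref{sics} as a lifting problem, which we
solve in Section~5.

\section{Reduction of SCS to SICS}

We take the following theorem as known.

\begin{thm}\label{scott} {\rm (see~\cite[Section~3]{Scott})}
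Let $S$ be a closed orientable surface. Every finitely generated subgroup of $\pi_1(S)$ is an
intersection of subgroups of finite index. In particular, $\pi_1(S)$ is residually finite.
\end{thm}

\begin{lem}\label{reduction} {\rm (cf.~\cite[Section~2]{CZ})}
Theorem~\ref{sics} implies Theorem~\ref{scs}.
\end{lem}

\begin{proof}
Let $H_1,H_2\leqslant \pi_1(S)$ be finitely generated subgroups with conjugate images in every finite
quotient. By Theorem~\ref{sics}, we may assume that $H_2\leqslant H_1$. In each finite quotient, the
two images are nested and have the same order, so they coincide. Therefore every finite index
subgroup containing $H_2$ contains $H_1$. By Theorem~\ref{scott}, we have $H_1=H_2$.
\end{proof}

\section{Auxiliary statements on hyperbolic surfaces}

In this section, $S$ is a closed orientable hyperbolic surface and $G=\pi_1(S,\ast)$.
For $H\leqslant G$, let $S_H=H\backslash\mathbb{H}^2$ be the corresponding based cover of $S$,
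with the lifted metric. The first lemma is the usual topological form of Theorem~\ref{scott}.

\begin{lem}\label{embed} {\rm (see~\cite[Lemma~1.4]{Scott})}
Let $H\leqslant G$ be finitely generated and let $Q\subseteq S_H$ be compact. Then $H$ lies in a
finite index subgroup $U\leqslant G$ such that the covering $S_H\rightarrow S_U$ is injective on $Q$.
\end{lem}

\begin{proof}
Choose a compact set $P\subset\mathbb{H}^2$ that projects onto $Q$. Only finitely many
$g\in G\setminus H$ satisfy $gP\cap P\neq\emptyset$. By Theorem~\ref{scott}, some finite index
subgroup $U$ contains $H$ and none of these elements. Two points of $P$ in the same $U$-orbit are
then in the same $H$-orbit.
\end{proof}

\begin{defn}
Let $A$ be a compact subsurface with smooth boundary in a hyperbolic surface. Let $\kappa$ be the
geodesic curvature of $\partial A$ with respect to the inward normal, so that $\kappa\geqslant 0$
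if $A$ is convex. We call $A$ {\it wide} if
$$\int_R\kappa\,ds\geqslant 2\pi\qquad\text{for every boundary circle $R$ of $A$.}$$
\end{defn}

\begin{lem}\label{wide}
Let $H\leqslant G$ be a nontrivial finitely generated subgroup of infinite index. Then $S_H$
deformation retracts onto a wide subsurface containing the basepoint.
\end{lem}

\begin{proof}
The finitely generated Fuchsian group $H$ has no elliptic or parabolic elements. Hence $S_H$ is the
union of its compact convex core (a closed geodesic if $H$ is cyclic) and finitely many funnels,
see~\cite[Chapter~2]{Bor}. A funnel is a half-cylinder $[0,\infty)\times\mathbb{R}/\ell\mathbb{Z}$
with the metric $dr^2+\cosh^2 r\,d\theta^2$, where $\ell>0$.

Cut off all funnels at $r=t$. The circle $r=t$ has length $\ell\cosh t$ and geodesic curvature
$\tanh t$, so its total curvature is $\ell\sinh t$. Thus, for large $t$, the remaining compact
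subsurface is wide and contains the basepoint.
\end{proof}

The next lemma is the key to the proof.

\begin{lem}\label{caps}
Let $A$ be a wide subsurface of a closed orientable hyperbolic surface $X$, and let $B$ be the closure
of $X\setminus A$. Let $\overline{B}$ be the closed, possibly disconnected, surface obtained by
attaching a disc (a cap) to each boundary circle of $B$. Then no closed geodesic in $X\setminus A$ is
null-homotopic in $\overline{B}$.
\end{lem}

\begin{proof}
Suppose that such a geodesic is null-homotopic. Then it lifts to a closed curve in the universal
cover $E$ of its component of $\overline{B}$. Each component of the preimage of a cap in $E$ is a
copy of this cap, and the complement of these copies inherits the hyperbolic metric.
A shortest nonconstant closed subarc of the lifted curve is a simple loop $\beta$. It misses the
caps, and it is geodesic except for at most one corner.

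Since $E$ is a plane or a sphere, $\beta$ bounds a compact disc. Let $n\geqslant 0$ be the number of
caps in this disc. Removing their interiors, we get a compact hyperbolic surface $\Omega$ with
$\chi(\Omega)=1-n$. We apply the Gauss--Bonnet formula to $\Omega$. The loop $\beta$ contributes only
the exterior angle at its corner, which is at most $\pi$. Each of the other $n$ boundary circles is
a copy of a boundary circle of $A$ seen from the side of $B$, so it contributes at most $-2\pi$. Hence
$$2\pi(1-n)\leqslant -\operatorname{area}(\Omega)+\pi-2\pi n.$$
This gives $\operatorname{area}(\Omega)\leqslant-\pi$, a contradiction.
\end{proof}

\section{From subgroups to a lifting problem}

Let $S$ be a closed orientable surface and $G=\pi_1(S,\ast)$. Let $H_1,H_2\leqslant G$ be finitely
generated, with $H_2$ not conjugate into $H_1$. To prove Theorem~\ref{sics}, it is enough to find
$$\text{\it a finite index subgroup $D\geqslant H_1$ such that $H_2$ is not conjugate into $D$.}
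\eqno{(4.1)}$$
Indeed, let $N$ be the intersection of all conjugates of $D$. Since $H_1N\leqslant D$, the image of
$H_2$ in the finite group $G/N$ is not conjugate into the image of $H_1$.

If $H_1$ has finite index, we take $D=H_1$. If $H_1=1$ or $G$ is abelian, Theorem~\ref{scott} gives a
normal subgroup $D$ of finite index that contains $H_1$ but not $H_2$. So we assume that $S$ is
hyperbolic and that $H_1$ is nontrivial and has infinite index.

Since $H_2\neq 1$, we can write $H_2=\langle h_1,\dots,h_k\rangle$ with $h_1\neq 1$. Let $\gamma$ be
the closed geodesic freely homotopic to $h_1$. We move the basepoint to $\gamma$ along this homotopy
and represent $h_2,\dots,h_k$ by piecewise smooth loops at the new point. Together with $\gamma$,
these loops define a map
$$f:Y\rightarrow S,$$
where $Y$ is a bouquet of $k$ circles and the restriction of $f$ to the first circle is $\gamma$.
We do not require lifts of $f$ to respect basepoints. By the lifting criterion, $f$ lifts to a cover
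$S_H$ if and only if $H_2$ is conjugate into $H$. Thus, (4.1) takes the following form.

\begin{problem}\label{problem}
Given that $f$ does not lift to $S_{H_1}$, find a finite index subgroup $D\leqslant G$ containing
$H_1$ such that $f$ does not lift to $S_D$.
\end{problem}

\section{Proof of Theorem~\ref{sics}: Solution of the lifting problem}

We construct $S_D$ as a tower of two finite coverings.

\subsection{The first covering}

By Lemma~\ref{wide}, the surface $S_{H_1}$ deformation retracts onto a wide subsurface $A_0$
containing the basepoint. Let $C$ be the total length of the $k$ loops of $f$, and let $Q$ be the
closed $C$-neighborhood of $A_0$ in $S_{H_1}$. Since $Q$ is compact, Lemma~\ref{embed} provides a
finite cover $X$ of $S$ and a covering $p:S_{H_1}\rightarrow X$ over $S$ that maps $Q$
homeomorphically onto $p(Q)$. As $p$ is a local isometry, $A:=p(A_0)$ is a wide subsurface of $X$.

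\medskip
{\it Claim.} Every lift $f':Y\rightarrow X$ of $f$ misses $A$.
\medskip

Otherwise, each point of $f'(Y)$ is the end of a path of length at most $C$ that starts in $A$.
This path lifts to a path in $S_{H_1}$ that starts in $A_0$ and therefore stays in $Q$. Hence
$f'(Y)\subseteq p(Q)$. But then $(p|_Q)^{-1}\circ f'$ is a lift of $f$ to $S_{H_1}$, a contradiction.

\subsection{The second covering}

Since $X\rightarrow S$ is finite, $f$ has only finitely many lifts $f_1,\dots,f_m$ to $X$
(possibly none). Let $\gamma_j$ be the restriction of $f_j$ to the first circle of $Y$. By the claim,
$\gamma_j$ is a closed geodesic in $X\setminus A$. Define $B$ and $\overline{B}$ as in
Lemma~\ref{caps}. By that lemma, no $\gamma_j$ is null-homotopic in $\overline{B}$.

The components of $\overline{B}$ are closed orientable surfaces, so their fundamental groups are
residually finite. Hence each component has a finite normal cover in which none of the $\gamma_j$
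lying in this component has a closed lift. Taking suitable numbers of disjoint copies of these
covers, we obtain a cover of $\overline{B}$ that has the same degree $d$ over all components.
We remove from it the preimages of the open caps. The result is a $d$-sheeted covering
$\widetilde{B}\rightarrow B$ such that:

\begin{enumerate}
\item[1)] no $\gamma_j$ has a closed lift to $\widetilde{B}$;
\item[2)] the covering is trivial over $\partial B=\partial A$, because it extends over the caps.
\end{enumerate}

By 2), we can identify $\partial\widetilde{B}$ with $\partial A\times\{1,\dots,d\}$ as a cover of
$\partial A$. Gluing $A\times\{1,\dots,d\}$ to $\widetilde{B}$ by this identification, we get a
$d$-sheeted cover of $X$. Its component containing $A\times\{1\}$, with the basepoint taken in this
copy of $A$, is the cover $S_D$ for some finite index subgroup $D\leqslant G$.

\begin{prop}
The subgroup $D$ contains $H_1$, and $f$ does not lift to $S_D$.
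\end{prop}

\begin{proof}
Every element of $H_1$ is represented by a based loop in $A$, and this loop lifts to a based loop in
$A\times\{1\}$. Hence $H_1\leqslant D$.

A lift of $f$ to $S_D$ would project to some $f_j$ in $X$, so its restriction to the first circle
would be a closed lift of $\gamma_j$. Since $\gamma_j$ misses $A$, this closed lift would lie in
$\widetilde{B}$, contrary to~1).
\end{proof}

This solves Problem~\ref{problem} and proves Theorem~\ref{sics}. Theorem~\ref{scs} follows by
Lemma~\ref{reduction}.

\begin{rmk}
The theorem of~\cite{BG} that free groups are SICS and SCS is a formal consequence. Two finitely
generated subgroups $H_1,H_2$ of a free group lie in a free factor $F$ of finite rank $n$. Since $F$
is a retract, it suffices to find the required finite quotient of $F$. The fundamental group $G$ of
the closed orientable surface of genus $n$ maps onto $F$, so $F$ embeds in $G$ as a retract.
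If $H_2$ is not conjugate into (respectively, to) $H_1$ in $F$, the same holds in $G$, as one sees by
applying the retraction to a conjugating element. It remains to restrict to $F$ the homomorphism
given by Theorem~\ref{sics} (respectively, Theorem~\ref{scs}).
\end{rmk}

\end{document}
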